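# Absence of Arbitrage for the Square-Root Law and the Anticipated Trend of the Forward Rate Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matacz and Bouchaud found that the average forward rate curve (FRC) follows a square-root law and that its deformation follows the past trend of the spot rate. They doubted that the Heath–Jarrow–Morton framework could reproduce their findings. We prove that their three-factor model, with a smooth trend kernel and no correction term, has an equivalent local martingale measure for all bonds up to any fixed maturity. The noise need only have jumps of full support, however rare. This follows from a general theorem: with such a noise, and with a level and a slope factor, the drift condition can be solved for every historical drift. The theorem also covers the dynamic Nelson–Siegel model. We compute the infimum of the relative entropy over pricing measures, and we treat the one-factor model separately.

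## 1 Introduction

A model of the forward rate curve has two tasks. For risk control it must describe how the curve actually moves, and for pricing it must be free of arbitrage. The two tasks are usually thought to conflict, because the drift condition of Heath, Jarrow and Morton (HJM) [1] ties the shape of the curve to its volatility.

Building on [2], Matacz and Bouchaud [3] studied five currencies and reported the following.

- The average spread between the forward rate and the spot grows like the square root of the maturity, provided the spot is near its equilibrium level. They read this as Value-at-Risk pricing by lenders.
- The deformation of the curve around its average tracks the past trend of the spot. This accounts for the hump of the volatility near one year.

They built a three-factor model with these properties and asked whether HJM can describe them.

The evidence so far has been negative. The one-factor Gaussian HJM model was found to miss both effects [4]. Later work confirmed the square-root law on some subperiods of 1994–2023, but left the drift condition aside [5]. The theory of consistent curve families points the same way. No nontrivial diffusion keeps the curve in the Nelson–Siegel family without arbitrage [6, 7]. The same holds for jump-diffusions with a fixed jump-size law, under a moment condition and with unbounded maturities [8]. With independent Lévy noises, finite-dimensional realizations severely restrict the market price of risk [9]. The usual remedy is to modify the curve, as in [10].

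We show that, on a bounded range of maturities, the curve need not be modified. If the noise has jumps of full support, and the curve has a level and a slope factor, the drift condition can be met exactly for *every* historical drift. The model of [3] is then an HJM model with jumps. We also find the exact size of the required risk premium, and we show that the slope assumption cannot be dropped.

Three ideas in the proof come from earlier work.

- Unbounded jumps act as a constraint on short sales [11].
- With finitely many assets, a small change in the law of the large jumps turns a supermartingale property into a martingale one [12, 13]. This step can fail for infinitely many assets [14].
- A positive function can be exhausted by sums of peaked kernels, as done for Poisson kernels in [15].

Our main tool is an exact Laplace representation along a convex curve. It allows the second step to be carried out for a continuum of bonds.

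Section 3 states the general results and Section 4 applies them. Section 5 constructs the pricing measure. Section 6 deals with the one-factor model of [3].

## 2 Bond market and notation

We fix a time horizon $t_1$ and a longest maturity $\Theta$. Both are finite and otherwise arbitrary. We write $\|\cdot\|$ for the supremum norm on $[0,\Theta]$, and $|\rho|$ for the total mass of a measure $\rho$.

The noise $L$ is a Lévy process in $\mathbb R^d$, relative to a filtration satisfying the usual conditions. Its triplet is $(\gamma,\Sigma,\nu)$, with truncation at $|x|=1$. Its Brownian part is $L^c$ and its jump measure is $N$. Jumps with $|x|>1$ will be called *large*; there are finitely many before $t_1$.

Under the historical probability, the forward rate of maturity $\theta\in[0,\Theta]$ is

$$f(t,\theta)=f(0,\theta)+\int_0^t\alpha_u(\theta)\,du+\phi(\theta)\cdot L_t. \tag{2.1}$$

Here $f(0,\cdot)$ and $\phi$ are continuous. The drift $\alpha$ is any predictable process with values in $C[0,\Theta]$ such that $\int_0^{t_1}\|\alpha_u\|du<\infty$. The spot rate is $r(t)=f(t,0)$, and we set $U(\theta)=\int_0^\theta\phi$.

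The bond maturing at $T$ trades while $\theta=T-t$ lies in $[0,\Theta]$. Its discounted price is

$$S_t=\exp\Big(-\int_0^t r(u)\,du-\int_0^{\theta}f(t,\theta')\,d\theta'\Big).$$

We normalise $S$ to 1 when trading starts, and keep it constant outside the trading period. Integration by parts gives

$$d\log S_t=c_t(\theta)\,dt-U(\theta)\cdot dL_t,\qquad c_t(\theta)=f(t-,\theta)-r(t-)-\int_0^\theta\alpha_t. \tag{2.2}$$

We call $c_t$ the *carry*. By Itô's formula,

$$\frac{dS_t}{S_{t-}}=e_t(\theta)\,dt-U\cdot dL^c_t+\int\big(e^{-x\cdot U}-1\big)\big(N(dt,dx)-1_{|x|\le1}\nu(dx)\,dt\big), \tag{2.3}$$

where $U=U(\theta)$ and

$$e_t(\theta)=c_t(\theta)-\gamma\cdot U+\tfrac12U\cdot\Sigma U+\int_{|x|\le1}\big(e^{-x\cdot U}-1+x\cdot U\big)\nu(dx).$$

The bank account, $S\equiv1$, corresponds to $\theta=0$.

A *deflator* is a strictly positive local martingale $D$, with $D_0=1$, such that $DS$ is a local martingale for every $T$. If $D$ is a true martingale, it is the density of an equivalent probability under which all discounted bonds are local martingales. We call this probability a *pricing measure*. Its existence is the usual no-arbitrage condition of HJM theory [8, 16].

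We shall need the following form of the drift condition. Suppose that a deflator exists. After localisation it defines an equivalent probability. By Girsanov's theorem [17, Theorem III.3.24], $L$ then has differential characteristics $(\gamma_t,\Sigma,\nu_t)$ with $\nu_t\ll\nu$. Put

$$\psi_t(u)=-\gamma_t\cdot u+\tfrac12u\cdot\Sigma u+\int\big(e^{-x\cdot u}-1+x\cdot u\,1_{|x|\le1}\big)\nu_t(dx).$$

This function is convex, and it is lower semicontinuous by Fatou's lemma. The drift of $S$ vanishes for every rational $T$. Hence, for almost every time and outcome,

$$c_t(\theta)+\psi_t(U(\theta))\le0\ \text{ for all }\theta,\quad\text{with equality on a dense set.} \tag{2.4}$$

## 3 Fundamental Results

The results of this section do not depend on a particular model of the FRC. We make two assumptions.

**(H1)** The support of $\nu$ is $\mathbb R^d$.

**(H2)** There are $p,q\in\mathbb R^d$ such that $p\cdot\phi>0$ on $[0,\Theta]$ and $(q\cdot\phi)/(p\cdot\phi)$ is strictly increasing.

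We call any $p$ with $p\cdot\phi>0$ a *level direction*, and we call $q$ a *slope direction*.

Assumption (H1) holds for multivariate Student and normal inverse Gaussian noises. It also holds for any noise after adding an independent compound Poisson process with standard Gaussian jumps, at an arbitrarily small rate. It requires that the components of $L$ can jump together, although they may be uncorrelated.

### 3.1 Absence of arbitrage

For $\ell\in\mathbb R^d$, set

$$L^*_t=\sup_{u<t}|L_u|,\qquad H_t=\sup_{u\le v<t}\ell\cdot(L_v-L_u).$$

**Theorem 1.** *Assume (H1) and (H2).*

*(a) A deflator exists, whatever the initial curve and the drift $\alpha$.*

*(b) A pricing measure exists if the carry satisfies*

$$c_t(\theta)\le A(1+L_t^*)\,\theta+A(1+H_t)\,\omega(\theta). \tag{3.1}$$

*Here $A$ is a constant, $\omega$ is a continuous function with $\omega(0)=0$, and $\ell\cdot p'<0$ for some level direction $p'$.*

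Condition (3.1) limits the growth of the carry. Its second term allows a singularity such as $\sqrt\theta$ with a random amplitude.

### 3.2 Size of the risk premium

Consider a lender who neither borrows nor sells short, and who spreads capital over maturities according to a probability $w$ on $[0,\Theta]$. Write

$$U_w=\int U\,dw,\qquad J_w(x)=\int e^{-x\cdot U}\,dw.$$

The lender's logarithmic growth rate in excess of the spot is

$$\Gamma_t(w)=\int e_t\,dw-\tfrac12U_w\cdot\Sigma U_w+\int\big[\log J_w-(J_w-1)1_{|x|\le1}\big]d\nu. \tag{3.2}$$

Let $\Gamma_t=\max_w\Gamma_t(w)$.

**Theorem 2.** *Assume (H1), (H2), (3.1) and $E|L_1|<\infty$. Then*

$$\inf_D E[-\log D_{t_1}]=E\int_0^{t_1}\Gamma_t\,dt, \tag{3.3}$$

*where the infimum runs over the densities of all pricing measures.*

The quantity $E[-\log D_{t_1}]$ is the entropy of the historical probability relative to the pricing measure.

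If $L$ is centred with finite variance, (3.2) becomes

$$\Gamma_t(w)=\int c_t\,dw+\tfrac12\int(U-U_w)\cdot\Sigma(U-U_w)\,dw+\int(\log J_w+x\cdot U_w)\,d\nu.$$

Let $\delta_U$ be the diameter of the curve $U$. Point masses $w$ give a lower bound, and Hoeffding's lemma gives an upper bound:

$$\max_\theta c_t(\theta)\le\Gamma_t\le\max_\theta c_t(\theta)+\tfrac18\delta_U^2\,E|L_1|^2. \tag{3.4}$$

Up to a convexity term, the entropy rate is therefore the largest carry on the curve.

### 3.3 The role of the slope

**Theorem 3.** *Let $d\le2$. Assume (H1), and assume that a level direction exists. Then every model (2.1) with loadings $\phi$ has a deflator if and only if (H2) holds.*

*Proof.* Sufficiency is Theorem 1(a). Suppose that (H2) fails. We first find an open interval $I\subset(0,\Theta)$ on which $U(\theta)$ is never an extreme point of the convex hull of the curve. For $d=1$, take $I=(0,\Theta)$.

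For $d=2$, take $q$ linearly independent of $p$. In the coordinates $(p\cdot U,q\cdot U)$, the curve is the graph of a function that is neither strictly convex nor strictly concave. If this function lies strictly between its convex and concave envelopes at some point, it does so on an interval, which we take as $I$. Otherwise, by connectedness, it equals one of the two envelopes. It then has an affine piece, which gives $I$.

Each $U(\theta)$ with $\theta\in I$ is a convex combination of points $U(\theta_i)$ with $\theta_i\notin I$. By (2.4) and the convexity of $\psi_t$, a deflator forces

$$c_t(\theta)\ge\min_{\theta'\notin I}c_t(\theta')\qquad(\theta\in I).$$

Now take $f(t,\theta)=m(\theta)+\phi(\theta)\cdot L_t$, where $m$ is continuous, negative on $I$ and zero elsewhere. Then $c_t\to m$ uniformly as $t\to0$, and the inequality fails for small $t$. ∎

This obstruction is the classical convexity argument against parallel shifts of a flat curve [18].

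## 4 The Phenomenological Model

### 4.1 Square-root law and anticipated trend

In [3] the spot is identified with the forward rate of the shortest quoted maturity $\theta_{\min}$. We measure maturities from that point, and we also allow $\theta_{\min}=0$. The model is

$$f(t,\theta)=r(t)+s(t)Y(\theta)+C(\theta)b(t)+G(\theta)\eta(t). \tag{4.1}$$

The spot $r$, the long spread $s$ and the deformation noise $\eta$ follow

$$dr=dL^1,\qquad ds=\lambda_s(s_0-s)\,dt+dL^2,\qquad d\eta=-\lambda_\eta\eta\,dt+dL^3,$$

with $\lambda_s,\lambda_\eta\ge0$, $s(0)=s_0>0$ and $\eta(0)=0$. The anticipated trend and the shape function are given by

$$b(t)=\int_0^tK(t-u)\,dr(u),\qquad s_0Y(\theta)=m_0(\theta):=a\big(\sqrt{\theta+\theta_{\min}}-\sqrt{\theta_{\min}}\big), \tag{4.2}$$

with $a>0$. The kernel $K$ is of class $C^2$, with $K(0)=1$. The functions $C$ and $G$ are Lipschitz and vanish at $0$. The noise $L$ is centred with finite variance.

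The calibration in [3] uses only second moments of the noise, and its law is left open. We use this freedom.

**Theorem 4.** *Suppose that $0\le C<1$ and that $C(\theta)/\theta$ is nonincreasing. If $L$ satisfies (H1), the model (4.1) has a pricing measure. Its average curve is exactly*

$$E[f(t,\theta)-r(t)]=a\big(\sqrt{\theta+\theta_{\min}}-\sqrt{\theta_{\min}}\big)$$

*at every date. If instead the jumps of $L$ are bounded and $\theta_{\min}=0$, the model has no deflator.*

The humped form $C(\theta)\propto\theta e^{-\theta/\theta^*}$ proposed in [3] meets these conditions whenever its peak is below 1. The peaks reported there for the dollar are about 0.5 to 0.6.

*Proof.* The average follows from $Es=s_0$ and $Eb=E\eta=0$.

We have $db=dr+\beta_t\,dt$, where

$$\beta_t=\int_0^{t-}K'(t-u)\,dr(u).$$

The model is therefore of the form (2.1), with $\phi=(1+C,\,Y,\,G)$.

Almost everywhere, $2\theta C'\le2C<1+C$. Hence $\sqrt\theta/(1+C)$ is strictly increasing. Since $Y/\sqrt\theta$ is nondecreasing, $Y/(1+C)$ is strictly increasing too. So (H2) holds with $p=(1,0,0)$ and $q=(0,1,0)$.

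The carry is

$$c_t=sY+bC+\eta G-\int_0^\theta\big[\lambda_s(s_0-s)Y+\beta_tC-\lambda_\eta\eta G\big], \tag{4.3}$$

with the factors taken at $t-$. Integration by parts bounds $s$, $b$, $\eta$ and $\beta$ by a constant times $1+L^*_t$. Every term of (4.3) except the first is thus at most $A(1+L_t^*)\theta$.

For the first term take $\ell=(0,1,0)$. The identity

$$s(t)-s_0=e^{-\lambda_st}L^2_t+\int_0^t\lambda_se^{-\lambda_s(t-u)}(L^2_t-L^2_u)\,du$$

gives $s(t-)\le s_0+H_t$. For small $\delta>0$, the vector $p'=(1,-\delta,0)$ is a level direction with $\ell\cdot p'<0$. Hence (3.1) holds with $\omega=Y$, and Theorem 1(b) applies.

If the jumps are bounded, $\psi_t$ is smooth, and (2.4) forces $c_t(\theta)=O(\theta)$. For $\theta_{\min}=0$ this contradicts (4.3) whenever $s\ne0$, and in particular for small $t$. ∎

No term has been added to the curve or to its historical dynamics. The response function and the volatility hump are therefore those of the calibrated model.

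At the mean state of the factors, the carry equals $m_0$. The dollar values in [3] are $a=0.78\%$ per $\sqrt{\text{year}}$, with maturities from 0.25 to 9.5 years. By (3.4), the entropy rate at that state is about $0.02$ per year, plus the convexity term.

Some regularity of $K$ is needed. With the sharp flat window $b(t)=r(t)-r(t-T_b)$, a jump of the spot is reversed in $b$ exactly $T_b$ later. Bond prices then move by a known amount at a known date, which is an arbitrage. Theorem 4 applies once the edge of the window is smoothed, over however short a time.

### 4.2 Other empirical models

The dynamic Nelson–Siegel model is

$$f(t,\theta)=z_1(t)+z_2(t)e^{-\lambda\theta}+z_3(t)\lambda\theta e^{-\lambda\theta},\qquad dz=(z^0+Mz)\,dt+dL,$$

with $\lambda>0$. It satisfies (H2) with $p=(1,0,0)$ and $q=(0,-1,0)$, and it satisfies (3.1) with $\omega=0$. Under (H1) it therefore has a pricing measure, for any vector $z^0$ and any matrix $M$. The yield adjustment of [10] is not needed.

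This does not contradict [8]. Our maturities are bounded, and the jump-size law under our pricing measure depends on the state.

Theorem 1(a) also covers the line tension term $\partial_\theta^2f$ proposed in [2], for any solution regular enough to be of the form (2.1).

## 5 Direct Construction of the Pricing Measure

We now prove Theorems 1 and 2, assuming (H1) and (H2) throughout. The plan is to make every bond a supermartingale first, and then to cancel all the remaining drifts at once by reweighting the large jumps.

### 5.1 Laplace transforms along the curve

**Lemma 1.** *Finite positive combinations of the functions $\theta\mapsto e^{-x\cdot U(\theta)}$, with $|x|>1$, are dense among the nonnegative functions of $C[0,\Theta]$.*

*Proof.* Suppose not. By the Hahn–Banach theorem there is a signed measure $\mu=\mu^+-\mu^-$, with $\mu^-\ne0$, such that

$$\int e^{-x\cdot U}d\mu\ge0\qquad\text{for all }|x|>1. \tag{5.1}$$

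We claim that there is a point $\theta_0$ such that $\mu(I)<0$ for every short enough relatively open interval $I$ containing $\theta_0$.

Choose a compact set $F$ with $\mu^-(F)>0=\mu^+(F)$, and an open set $O\supset F$ with $2\mu^+(O)<\mu^-(F)$. If the claim fails, $F$ is covered by open intervals $I\subset O$ with $\mu^-(I)\le\mu^+(I)$. A minimal finite subcover covers no point more than twice. This gives $\mu^-(F)\le2\mu^+(O)$, which is false. The claim follows.

Now put

$$z=q-\frac{q\cdot\phi(\theta_0)}{p\cdot\phi(\theta_0)}\,p,\qquad \Delta(\theta)=z\cdot\big(U(\theta)-U(\theta_0)\big).$$

By (H2), $\Delta$ decreases strictly before $\theta_0$ and increases strictly after it. The sets $I_v=\{\Delta<v\}$ are thus open intervals that shrink to $\theta_0$ as $v\downarrow0$. Choose $v_0$ such that $\mu(I_v)<0$ for $0<v\le v_0$. Then

$$\int e^{-n\Delta}d\mu=\int_0^\infty ne^{-nv}\mu(I_v)\,dv\le ne^{-nv_0/2}\int_0^{v_0/2}\mu(I_v)\,dv+|\mu^+|e^{-nv_0}.$$

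The right side is negative for large $n$. This contradicts (5.1) with $x=nz$. ∎

**Lemma 2.** *For every strictly positive $h\in C[0,\Theta]$ there is a positive measure $\rho^h\ll\nu$, carried by $\{|x|>1\}$, such that*

$$\int e^{-x\cdot U(\theta)}\rho^h(dx)=h(\theta)\qquad\text{for all }\theta\in[0,\Theta]. \tag{5.2}$$

*Its mass is $h(0)$, and its density can be chosen jointly measurable in $(h,x)$.*

*Proof.* Consider the restrictions of $\nu$ to rational balls contained in $\{|x|>1\}$. Their finite combinations with positive rational coefficients form a countable family, which we enumerate. By (H1) and Lemma 1, the transforms $\hat\rho=\int e^{-x\cdot U}d\rho$ of these measures are dense among the nonnegative continuous functions.

Set $h_0=h$. Given $h_n>0$, let $\rho_n$ be the first measure of the family such that

$$0<h_n-\hat\rho_n<2^{-n}\quad\text{on }[0,\Theta],$$

and set $h_{n+1}=h_n-\hat\rho_n$. To see that such a measure exists, let $\delta=\frac12\min(\min h_n,2^{-n})$ and approximate $h_n-\delta$ with error less than $\delta$.

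By monotone convergence, $\rho^h=\sum_n\rho_n$ satisfies (5.2). Taking $\theta=0$ gives its mass. Each selection condition is open in $h_n$, so the construction is measurable. ∎

### 5.2 From supermartingales to martingales

Call a strictly positive semimartingale $Z$, with $Z_0=1$, a *candidate* if it has the following two properties.

1. When $L$ makes a large jump $x$ at time $t$, the process $Z$ is multiplied by a predictable factor $y_t(x)>0$.
2. There is a predictable $g_t\in C[0,\Theta]$, with $g_t\ge0$ and $\int_0^{t_1}\|g_t\|dt<\infty$, such that $ZS$ has drift $-Z_{t-}S_{t-}g_t(\theta)\,dt$ for every traded bond. This includes the bank account, with $\theta=0$.

**Lemma 3.** *For every candidate $Z$ and every $\varepsilon>0$, there is an increasing process $V\ge1$ such that $D_t=e^{-\varepsilon t}Z_tV_t$ is a deflator.*

*Proof.* Let $\rho_t$ be the measure of Lemma 2 for $h=g_t+\varepsilon$. Define

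$$v_t(x)=\frac{1}{y_t(x)}\frac{d\rho_t}{d\nu}(x),\qquad V_t=\prod_{u\le t}\big(1+v_u(\Delta L_u)\big),$$

where the product runs over the large jumps. We have

$$d(ZSV)=V_-\,d(ZS)+ZS\,\Delta V.$$

At a large jump $x$, the last term equals $(ZSV)_-\,y_t(x)\,e^{-x\cdot U(\theta)}\,v_t(x)$. Its compensator is therefore

$$(ZSV)_-\int e^{-x\cdot U(\theta)}\rho_t(dx)\,dt=(ZSV)_-\big(g_t(\theta)+\varepsilon\big)\,dt.$$

The total drift of $ZSV$ is $\varepsilon(ZSV)_-\,dt$ for every $\theta$, including $\theta=0$. The factor $e^{-\varepsilon t}$ removes it. ∎

*Proof of Theorem 1(a).* Let $k=1+\max|U|$ and $\bar e_t=\max_\theta e_t(\theta)$. Let $\Lambda_t$ be the sum of $|\Delta L_u|$ over the large jumps up to time $t$. By (2.3), the process

$$Z_t=\exp\Big(-\int_0^t\bar e_u\,du-k\Lambda_t\Big)$$

is a candidate, with

$$g_t(\theta)=\bar e_t-e_t(\theta)+\int_{|x|>1}\big(1-e^{-k|x|-x\cdot U(\theta)}\big)\nu(dx)\ge0.$$

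Lemma 3 gives a deflator. ∎

### 5.3 Equivalence of the measures

To prove Theorem 1(b), we build a candidate that is a true martingale. Constants denoted $A$ may change from line to line.

*Step 1: damping the large jumps.* Let $\nu_1=e^{-k|x|}1_{|x|>1}\nu$. The bounded martingale

$$Z^1_t=\exp\Big(t\int_{|x|>1}\big(1-e^{-k|x|}\big)d\nu-k\Lambda_t\Big)$$

defines an equivalent probability $Q_1$. Under $Q_1$ the large jumps have intensity $\nu_1$, and the rest of $L$ is unchanged. The drift rate of $S$ becomes $e_t+\int(e^{-x\cdot U}-1)\,d\nu_1$. This differs from $c_t$ by at most $A\theta$, so it also satisfies (3.1).

*Step 2: dominating the carry.* For $R>0$, consider the set

$$\big\{x:\ |x|>1,\ \ \ell\cdot x<0,\ \ \min_\theta x\cdot\phi(\theta)>R\big\}.$$

It is open and contains the large multiples of $p'$. Let $\pi^R$ be the normalised restriction of $\nu$ to a ball inside it. Then

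$$\int\big(1-e^{-x\cdot U(\theta)}\big)d\pi^R\ge1-e^{-R\theta}.$$

We may assume $0\le\omega\le1$. Choose $R_n$ such that $\omega(\theta)\le2^{-n}$ whenever $\theta\le1/R_n$, and set

$$\pi=\sum_{n\ge1}2^{2-n}\pi^{R_n}.$$

If $2^{-n}<\omega(\theta)\le2^{1-n}$, then $\theta>1/R_n$, so that $1-e^{-R_n\theta}>\frac12$. It follows that $\int(1-e^{-x\cdot U})\,d\pi\ge\omega$.

We now add to $\nu_1$ the intensity

$$\chi_t=A(1+L^*_t)\,\pi^1+A(1+H_t)\,\pi.$$

This is done by the $Q_1$-local martingale

$$Z^2_t=\exp\Big(-\int_0^t|\chi_u|\,du\Big)\prod_{u\le t}\Big(1+\frac{d\chi_u}{d\nu_1}(\Delta L_u)\Big),$$

where the product again runs over the large jumps. For $A$ large enough, $Z=Z^1Z^2$ is a candidate, with

$$g_t=-e_t+\int\big(1-e^{-x\cdot U}\big)\,d(\nu_1+\chi_t)\ge0,\qquad g_t(0)=0.$$

*Step 3: $Z^2$ is a true $Q_1$-martingale.* Let $\tau_n$ be the first time at which $\int_0^t|\chi_u|du$ reaches $n$, capped at $t_1$. Up to $\tau_n$, the process $Z^2$ is dominated by the integrable variable $e^nZ^2_{\tau_n}$. The stopped process is thus a martingale, and it defines a probability $Q^{(n)}$. Since

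$$1\le E_{Q_1}Z^2_{t_1}+Q^{(n)}(\tau_n<t_1),$$

it suffices to show that $Q^{(n)}(\tau_n<t_1)\to0$.

Let $L^0$ be $L$ with its large jumps removed. Under $Q^{(n)}$, the process $L^0$ keeps its original law, so $\sup|L^0|$ is integrable. The large jumps have intensity $\nu_1+\chi_t$ up to $\tau_n$. We have

$$H_{\tau_n}\le2|\ell|\sup|L^0|+\sum_{u\le\tau_n,\ |\Delta L_u|>1}(\ell\cdot\Delta L_u)^+.$$

Because $\chi_t$ charges only $\{\ell\cdot x<0\}$, the mean of the right side is bounded uniformly in $n$.

Take $M$ so large that $\pi^1$ is carried by $\{|x|\le M\}$. Let $\tau'$ be the time of the first jump larger than $M$. The bound on $H$ gives

$$Q^{(n)}(\tau'\le\tau_n)\le A\,(\nu_1+\pi)(|x|>M), \tag{5.3}$$

with $A$ independent of $n$ and $M$.

Let $\Xi_t$ be the sum of the jump sizes lying in $(1,M]$, up to time $t\wedge\tau'\wedge\tau_n$. For $t\le\tau'\wedge\tau_n$,

$$|\chi_t|\le A(1+L_t^*)\le A\big(1+\sup|L^0|+\Xi_t\big). \tag{5.4}$$

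The mean of $\Xi_t$ under $Q^{(n)}$ is finite, and by (5.4) it satisfies

$$E\,\Xi_t\le A_M+A_M\int_0^tE\,\Xi_u\,du.$$

Gronwall's lemma bounds $E\,\Xi_{t_1}$ uniformly in $n$. By (5.4) and Markov's inequality, the event $\{\tau_n<t_1,\ \tau'>\tau_n\}$ has probability $O(1/n)$. Combining this with (5.3), and letting $n\to\infty$ and then $M\to\infty$, we obtain $Q^{(n)}(\tau_n<t_1)\to0$.

*Step 4: completion.* The martingale $Z$ defines an equivalent probability $Q_2$. Apply Lemma 3 to $Z$. The process $e^{-\varepsilon t}V_t$ is a positive $Q_2$-local martingale, so $E_{Q_2}V_{t_1}\le e^{\varepsilon t_1}$. It is dominated by $V_{t_1}$, and is therefore a true martingale. Hence $D=e^{-\varepsilon t}ZV$ is the density of a pricing measure. ∎

### 5.4 The entropy

We now prove Theorem 2.

Since $|\log J_w(x)|\le k|x|$, the function $\Gamma_t(w)$ is weakly continuous in $w$. The set of probabilities on $[0,\Theta]$ is compact, so the measurable maximum theorem gives a predictable maximiser $w_t$. Taking $w=\delta_0$, and using (3.1), we find

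$$0\le\Gamma_t\le A(1+L^*_t).$$

This bound is integrable because $E|L_1|<\infty$.

Let $X$ be the lender's discounted wealth: $X_0=1$, and $dX/X_-$ is the right side of (2.3) averaged over $w_t$. Itô's formula gives

$$E\log X_\tau=E\int_0^\tau\Gamma_t\,dt$$

for every stopping time $\tau\le t_1$.

*Lower bound.* Under any pricing measure, the drift rate of $X$ is $\int(c_t+\psi_t(U))\,dw_t$. By (2.4) this is at most zero. Hence $E[D_{t_1}X_{t_1}]\le1$, and Jensen's inequality gives $E[-\log D_{t_1}]\ge E\log X_{t_1}$.

*Upper bound.* Differentiate $\Gamma_t$ at $w=w_t$ in the direction of $\delta_\theta$. Concavity allows us to use monotone convergence, and optimality gives

$$e_t(\theta)-\int e_t\,dw-(U-U_w)\cdot\Sigma U_w+\int\Big[\frac{e^{-x\cdot U}}{J_w}-1-\big(e^{-x\cdot U}-J_w\big)1_{|x|\le1}\Big]d\nu\le0. \tag{5.5}$$

The left side is the drift rate of $S/X$. For $M>1$, set

$$Z_t=X_t^{-1}\exp\Big(-2k\sum_{u\le t}|\Delta L_u|\,1_{|\Delta L_u|>M}\Big).$$

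The drift rate of $ZS$ is obtained from (5.5) by multiplying $e^{-x\cdot U}/J_w$ by $e^{-2k|x|}$ on $\{|x|>M\}$. This lowers the drift. It also makes the integrand bounded there, so the drift is continuous in $\theta$. Thus $Z$ is a candidate.

Lemma 3 gives a deflator $D'\ge e^{-\varepsilon t}Z$. For every stopping time $\tau\le t_1$,

$$E[-\log D'_\tau]\le E\int_0^{t_1}\Gamma_t\,dt+t_1\Big(\varepsilon+2k\int_{|x|>M}|x|\,d\nu\Big). \tag{5.6}$$

It remains to replace $D'$ by a true martingale. Choose stopping times $\tau_n\le t_1$ such that $D'$ stopped at $\tau_n$ is a martingale and, almost surely, $\tau_n=t_1$ for large $n$. Let $D$ be the density built in Section 5.3. Then

$$D'_{t\wedge\tau_n}\,D_t/D_{t\wedge\tau_n}$$

is the density of a pricing measure. The formulas for $Z^1$, $Z^2$ and $V$ give

$$-\log\frac{D_{t_1}}{D_{\tau_n}}\le\int_{\tau_n}^{t_1}\big(\varepsilon+|\chi_u|\big)du+k\big(\Lambda_{t_1}-\Lambda_{\tau_n}\big).$$

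The historical mean of the right side tends to zero by dominated convergence. Letting $n\to\infty$, and then $\varepsilon\to0$ and $M\to\infty$ in (5.6), we obtain (3.3). ∎

## 6 The Case of a Single Factor

For the short end of the curve, [3] proposes the simpler model

$$f(t,\theta)=r(t)+m(\theta)+\mathcal R(\theta)\,b(t). \tag{6.1}$$

Here $dr=dL$ is scalar and $b$ is given by (4.2). We assume that $m$ and the response function $\mathcal R$ are continuous and vanish at $0$, that $1+\mathcal R>0$, and that $\mathcal R\not\equiv0$. We also assume that $L$ has a Brownian part, of volatility $\sigma>0$.

Write $B(\theta)=\int_0^\theta\mathcal R$, so that $U=\theta+B$. There is no slope direction, and absence of arbitrage now constrains the model strongly.

**Theorem 5.** *(a) If (6.1) has a deflator, there are constants $\lambda$ and $\kappa$ such that*

$$K(u)=e^{-\lambda u}\quad(u\le t_1),\qquad \mathcal R(\theta)=\kappa\int_0^\theta e^{-(\lambda-\kappa)v}\,dv. \tag{6.2}$$

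*(b) Conversely, let (6.2) hold with $0<\kappa\le\lambda$, and let*

$$m(\theta)=a\big(\sqrt{\theta+\theta_{\min}}-\sqrt{\theta_{\min}}\big)-\tfrac12\sigma^2U(\theta)^2. \tag{6.3}$$

*Then (6.1) has a pricing measure for a suitable centred noise $L$. This noise has upward jumps only, and its jump part can have arbitrarily small variance.*

*Proof of (a).* The carry is $c_t=m+b\mathcal R-\beta_tB$. By (2.4), it is a concave function of $U$.

For $\theta_1<\theta_2<\theta_3$ and a function $F$, write

$$[F]=wF(\theta_1)+(1-w)F(\theta_3)-F(\theta_2),$$

where $w\in(0,1)$ is chosen so that $[U]=0$. Concavity gives, almost surely and for almost every $t$,

$$[m]+\int_0^t\big([\mathcal R]K-[B]K'\big)(t-u)\,dr(u)\le0.$$

The integral has an independent Gaussian component, so it is unbounded unless its integrand vanishes. Hence $[\mathcal R]K=[B]K'$ on $[0,t_1]$, for every triple.

Suppose that $[B]=0$ for every triple. Then $B$ is a multiple of $U$, and $\mathcal R(0)=0$ gives $\mathcal R\equiv0$, which is excluded. So $[B]\ne0$ for some triple, and $K'=-\lambda K$ for some $\lambda$.

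It follows that $[\mathcal R+\lambda B]=0$ for every triple. This means that

$$\mathcal R+\lambda B=\kappa U \tag{6.4}$$

for some $\kappa$. Differentiating gives $\mathcal R'=\kappa-(\lambda-\kappa)\mathcal R$, whose solution is (6.2). ∎

*Proof of (b).* Put $\zeta=\lambda-\kappa$. For $\zeta>0$,

$$U(\theta)=\Big(1+\frac\kappa\zeta\Big)\theta+\frac{\kappa}{\zeta^2}\big(e^{-\zeta\theta}-1\big).$$

Thus $e^{tU(\theta)}=Ee^{\theta\xi_t}$, where $\xi$ is a Lévy process with drift $1+\kappa/\zeta$ and jumps of size $-\zeta$ at rate $\kappa/\zeta^2$. For $\zeta=0$, take for $\xi$ a Brownian motion with drift 1 and variance $\kappa$.

In both cases $\xi$ has no upward jumps and has positive mean. Its first passage times therefore form a subordinator with Laplace exponent $U^{-1}$ [19, Theorem VII.1].

The function $m_0$ of (4.2) is the Laplace exponent of the subordinator with Lévy measure

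$$\frac{a}{2\sqrt\pi}\,e^{-\theta_{\min}y}\,y^{-3/2}\,dy.$$

Running the first subordinator on the clock of an independent copy of the second gives a subordinator with exponent $m_0\circ U^{-1}$. It has no drift, because $m_0(U^{-1}(u))\le a\sqrt u$. Its Lévy measure $\nu^*$, carried by $(0,\infty)$, therefore satisfies

$$\int\big(1-e^{-xU(\theta)}\big)\nu^*(dx)=m_0(\theta). \tag{6.5}$$

For the historical noise, take $\nu=\nu^*$ on $(0,\delta]$ and $\nu=\delta e^{-x}\nu^*$ on $(\delta,\infty)$. Choose the drift so that $L$ is centred. The variance of the jump part tends to zero with $\delta$.

The measures $\nu$ and $\nu^*$ are finite and equivalent on $(\delta,\infty)$. An equivalent change of probability therefore replaces $\nu$ by $\nu^*$.

A second change, acting on the Brownian part $W$, sets the drift of $r$ to $\kappa b(t)$, the jumps being left uncompensated. Conditionally on the jumps, its Girsanov kernel is bounded by a constant times $1+\sup_{u\le t}|W_u|$. Its density is therefore a true martingale, by Beneš's criterion [20, Corollary 3.5.16].

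Since $\beta_t=-\lambda b$, Eq. (6.4) gives $c_t=m+\kappa bU$. By (6.5) and (6.3), the drift rate of $S$ is now

$$m+\kappa bU-\kappa bU+\tfrac12\sigma^2U^2-m_0=0.\qquad∎$$

Absence of arbitrage thus selects the exponential kernel, which is the one linked in [3] to the Hull–White model. It also makes $\mathcal R$ monotone, so a hump requires a term beyond those of (6.1). The square-root law survives, up to the usual convexity correction.

In the limit $\kappa=0$, $\theta_{\min}=0$, the measure $\nu^*$ is $\frac12$-stable. The model is then a Ho–Lee model with Lévy noise, of the type studied in [21].

## 7 Discussion and conclusion

We have examined whether the empirical description of the FRC in [3] is compatible with the HJM framework. Our conclusions are the following.

- The three-factor model, with its exact square-root average, its anticipated trend and its humped response, is free of arbitrage when its noise has jumps of full support. The jumps may be arbitrarily rare.
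- With such a noise, a level and a slope factor allow the drift condition to be solved for every historical drift. With a level factor and at most two noises, the slope is also necessary.
- The infimum of the relative entropy over pricing measures equals the expected excess growth of the best lender who uses no leverage.
- With a single factor, the trend kernel must be exponential, and upward jumps suffice to support the square-root law.

These results have limits.

- In Theorem 1 the pricing measure gives weight to extreme moves of the curve, including moves to very negative rates. The theorem says nothing about models in which rates have a floor.
- We prove that discounted bonds are local martingales, as the usual no-arbitrage condition requires. We do not prove that they are true martingales, and we do not treat unbounded maturities.
- Like [3], we treat $f$ as a forward rate, although the data there are futures. Our mechanism relies on the convexity of bond prices, so it does not apply if (4.1) is read as a model of futures rates.
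- Theorem 4 holds for every $a>0$. In this model, absence of arbitrage therefore neither forbids nor implies the observed closeness of $a$ to the spot volatility. That relation needs an economic explanation, such as the Value-at-Risk argument of [2].
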